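\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rm}{Rm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathrm d}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Type IIA flow on $6$-manifolds with three-dimensional symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, on a compact symplectic $6$-manifold other than the torus, the Type IIA flow exists for all time from every initial structure whose automorphism group has dimension at least three, and approaches a left-invariant solution on a nilmanifold exponentially fast. The Nijenhuis tensor tends to zero and the fibres of a special Lagrangian fibration collapse. On the $6$-torus we prove exponential convergence to a flat Calabi--Yau structure whenever three symmetries have special Lagrangian orbits, in particular whenever the automorphism group has dimension at least five.
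\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a compact connected symplectic $6$-manifold. A \emph{Type IIA structure} on it is a closed, primitive and positive $3$-form $\varphi$. The last two conditions mean that at each point there are a coframe $e^1,f^1,e^2,f^2,e^3,f^3$ and a number $\kappa>0$ with
\begin{equation}\label{model}
\omega=\sum_{i=1}^3 e^i\wedge f^i,\qquad
\varphi=\kappa\,\mathrm{Re}\bigwedge_{i=1}^3\big(e^i+\sqrt{-1}\,f^i\big).
\end{equation}
Such a form determines the metric $g$ for which this coframe is orthonormal, and a compatible almost complex structure $J$. We have $|\varphi|^2=4\kappa^2$, and $*\varphi$ is obtained from \eqref{model} by replacing $\mathrm{Re}$ with $\mathrm{Im}$. Let $\Lambda$ be the contraction with $\omega$, normalized by $\Lambda\omega=3$. The (source-free) \emph{Type IIA flow} of Fei, Phong, Picard and Zhang \cite{FPPZ1} is
\begin{equation}\label{flow}
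\p_t\varphi=\dd\Lambda\dd\big(|\varphi|^2*\varphi\big).
\end{equation}
By \cite[Theorem 2]{FPPZ1}, every smooth Type IIA structure is the initial value of a unique smooth solution on some time interval, and this solution consists of Type IIA structures. The stationary points are Ricci-flat K\"ahler.

The basic open problem about \eqref{flow} is its long time behavior when $J$ is not integrable, especially on manifolds which carry no K\"ahler metric. It is suggested in \cite[Section 2]{FPPZ1} that the flow should lead to an optimal almost complex structure compatible with $\omega$. Fei \cite{F1,F2} has proposed to use it to detect Lagrangian torus fibrations, and has confirmed this in locally homogeneous examples.

Several cases are understood. If $J$ is integrable initially, the flow exists for all time and converges \cite[Theorem 9]{FPPZ1}. Ricci-flat structures are dynamically stable \cite{FPPZ2}. A non-integrable family on $\T^6$, with coefficients depending on one variable, is solved in \cite[Theorem 10]{FPPZ1}. Fei and Phong \cite{FP} related the flow of integrable semi-flat structures to a real Monge--Amp\`ere flow. On non-K\"ahler manifolds the known solutions are governed by ordinary differential equations: these are the left-invariant solutions of \cite[Theorem 11]{FPPZ1} and \cite{F1,F2}, and the special solutions of Raffero \cite{R}. Some of them become singular in finite time. As far as we know, there has been no long time existence theorem on a non-K\"ahler manifold for initial data containing arbitrary functions.

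The main result of this article is \emph{long time existence} (Theorem \ref{existence}) and \emph{convergence} (Theorem \ref{convergence}) for structures with enough symmetry. Write $\fa$ for the Lie algebra of vector fields preserving $\omega$ and the initial form $\varphi_0$.
\begin{itemize}
\item If $M$ is not diffeomorphic to $\T^6$ and $\dim\fa\ge3$, the flow exists for all time and differs by $O(e^{-\delta t})$ from an explicit left-invariant solution on a $2$-step nilmanifold. The Nijenhuis tensor tends to zero, and $\varphi(t)/t$ converges to a decomposable form whose kernel is a special Lagrangian torus fibration. After rescaling, the metrics collapse to the flat base of this fibration (Corollary \ref{geometry}).
\item If $M$ is diffeomorphic to $\T^6$ and three independent elements of $\fa$ have special Lagrangian orbits, the flow exists for all time and converges exponentially to a flat Calabi--Yau structure. The hypothesis holds whenever $\dim\fa\ge5$.
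\end{itemize}
There is no smallness or integrability assumption, the initial data contain arbitrary functions of three variables, and no diffeomorphisms are needed for the convergence. In particular the two expectations above are correct for all non-K\"ahler manifolds with three-dimensional symmetry. We do not treat structures with less symmetry, and some symmetric structures on $\T^6$ are also left open (Remark \ref{open}).

The article is organized as follows. In Section \ref{sec-symmetry} we show that, away from the torus, three symmetries always have special Lagrangian orbits. In Section \ref{sec-normal} we describe such a structure by a Hessian metric $A$, a connection with curvature $c$ and a positive function $\rho$. In Section \ref{sec-evolution} we show that, in a coframe moving with the connection, the flow is a triangular system: $A$ evolves by itself, $c$ solves a linear parabolic system, and $\rho$ solves a linear heat equation with a nonnegative source. This sign keeps $\varphi$ positive. Section \ref{sec-estimates} contains the a priori estimates, and the two theorems are proved in Sections \ref{sec-existence} and \ref{sec-convergence}.

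\section{Type IIA flow of special Lagrangian type}

\subsection{Symmetries}\label{sec-symmetry}

Fix a Type IIA structure $\varphi$, and let $\fa$ be the Lie algebra of vector fields preserving $\omega$ and $\varphi$. Its elements are Killing fields, so $\fa$ is the Lie algebra of a compact group. If a nonzero $X\in\fa$ vanishes at $p$, then $\nabla X(p)$ is a nonzero element of $\mathfrak{su}(T_pM)$. For structures with $|\varphi|$ constant, the first assertion of the next lemma is due to Podest\`a and Raffero \cite{PR}, and we adapt their argument.

\begin{lemma}\label{abelian}
The algebra $\fa$ is abelian. For $X,Y,Z\in\fa$, the $1$-forms $\iota_X\omega$ and $\iota_Y\iota_X\varphi$ are closed, and the functions $\omega(X,Y)$ and $\varphi(X,Y,Z)$ are constant.
\end{lemma}

\begin{proof}
For every tangent vector $Z$,
\[
\iota_Z\varphi\wedge\varphi=-\tfrac12|\varphi|^2*\iota_Z\omega .
\]
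By $SU(3)$-equivariance it suffices to check this in \eqref{model} for $Z$ dual to $e^1$, where both sides are $2\kappa^2e^1\wedge e^2\wedge f^2\wedge e^3\wedge f^3$. Take $Z=[X,Y]$ with $X,Y\in\fa$. Then $\iota_Z\omega=\dd h$ for $h=\iota_X\iota_Y\omega$, and the left side is closed. Hence $\dd(|\varphi|^2*\dd h)=0$. Multiplying by $h$ and integrating gives $Z=0$. The other assertions follow from Cartan's formula.
\end{proof}

\begin{definition}
Linearly independent elements $X_1,X_2,X_3\in\fa$ form a \emph{special Lagrangian triple} if
\[
\omega(X_i,X_j)=0\quad\text{for all }i,j,\qquad \varphi(X_1,X_2,X_3)=0 .
\]
If such a triple exists, $\varphi$ is of \emph{special Lagrangian type}. The orbits of the triple need not be closed.
\end{definition}

\begin{lemma}\label{free}
If $\omega$ vanishes on a three-dimensional subspace $\fs\subset\fa$, then no nonzero element of $\fs$ has a zero.
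\end{lemma}

\begin{proof}
Let $\fs_p\subset\fs$ consist of the fields vanishing at $p$, and let $m=\dim\fs_p$. The space $V=\{X(p):X\in\fs\}$ is isotropic, so $V\oplus JV$ has complex dimension $3-m$. Since $\fs$ is abelian, $\nabla X(p)$ vanishes on $V\oplus JV$ for $X\in\fs_p$. Thus $\fs_p$ embeds as an $m$-dimensional abelian subalgebra of $\mathfrak{su}(m)$. For $m\geq1$ this algebra has rank $m-1$, so $m=0$.
\end{proof}

We need a standard fact about Lie foliations (see \cite{M}). Let $\eta^1,\dots,\eta^m$ be closed and pointwise independent $1$-forms on $M$. Call a form \emph{basic} if it is a combination of wedge products of the $\eta^a$ with coefficients constant along the leaves of $\bigcap\ker\eta^a$. On the universal cover write $\eta^a=\dd x^a$, and let $\Gamma\subset\R^m$ be the group of periods.

\begin{lemma}\label{basic}
The basic forms on $M$ correspond, by pulling back along $x$, to the $\Gamma$-invariant forms on $\R^m$. The group $\Gamma$ contains a lattice $\Gamma_0$ of $\R^m$. A closed basic form is the sum of its mean value over $\R^m/\Gamma_0$ and the differential of a basic form.
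\end{lemma}

\begin{proof}
Choose vector fields $Y_a$ on $M$ with $\eta^b(Y_a)=\delta^b_a$. The time-one flows of the fields $s^aY_a$, $s\in\R^m$, identify $x^{-1}(0)\times\R^m$ with the universal cover. So $x$ is a trivial fibration with connected fibres, which proves the first assertion. If $\Gamma$ did not span $\R^m$, a nontrivial constant combination of the $\eta^a$ would be exact, and would vanish somewhere. The last assertion follows from Hodge theory on the flat torus $\R^m/\Gamma_0$, whose Green operator commutes with translations.
\end{proof}

\begin{proposition}\label{alternative}
\begin{enumerate}
\item If $M$ is not diffeomorphic to $\T^6$, any three linearly independent elements of $\fa$ form a special Lagrangian triple.
\item If $\omega$ is degenerate on a four-dimensional subspace of $\fa$, then $\varphi$ is of special Lagrangian type. This holds whenever $\dim\fa\ge5$.
\end{enumerate}
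\end{proposition}

\begin{proof}
For 2, choose independent $X_1,X_2$ in the kernel of $\omega$ on the given subspace. Choose $X_3$ in that subspace, outside their span and in the kernel of the linear functional $\varphi(X_1,X_2,\cdot)$. A skew form on a five-dimensional space has a kernel, so it is degenerate on some four-dimensional subspace.

For 1, suppose that independent $X_1,X_2,X_3\in\fa$ do not form a special Lagrangian triple. We construct a coframe of closed $1$-forms. The dual frame then generates a transitive action of $\R^6$, so $M$ is a torus.

Suppose first that all $\omega(X_i,X_j)$ vanish, so that $\varphi(X_1,X_2,X_3)\ne0$. By Lemma \ref{free} the three forms $\iota_{X_i}\omega$ are pointwise independent, and they vanish on the span of the $X_i$. The three forms $\iota_{X_j}\iota_{X_k}\varphi$, $j<k$, restrict to a basis of the dual of this span. Together they are the required coframe.

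Otherwise we may change the basis so that $\omega(X_1,X_2)=1$, and $Z=X_3$ satisfies $\omega(X_1,Z)=\omega(X_2,Z)=0$.

\emph{The field $Z$ has no zeros.} A component $F$ of its zero set is a $J$-complex submanifold to which $X_1,X_2$ are tangent. On its normal bundle, $\nabla Z$ is invertible, complex linear and trace-free. So $F$ is a real surface, with normal weights $\pm a_F\neq0$. The $2$-form $\alpha=\iota_{X_1}\omega\wedge\iota_{X_2}\omega$ is closed, satisfies $\iota_Z\alpha=0$, and restricts to $\omega$ on $F$. The localization formula \cite[Theorem 7.13]{BGV}, applied to $\alpha$, gives $\sum_Fa_F^{-2}\int_F\omega=0$. Every term is positive, so there is no such $F$.

\emph{Five closed forms.} Put $\eta^0=\iota_Z\omega$ and $\beta=\iota_Z\varphi$. We claim that the closed forms
\[
\eta^0,\quad\iota_{X_1}\omega,\quad\iota_{X_2}\omega,\quad\iota_{X_1}\beta,\quad\iota_{X_2}\beta
\]
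have common kernel $\R Z$ at every point. They all vanish on $Z$, and $\ker\eta^0=\R Z\oplus W$ with $W=\{Z,JZ\}^\perp$. On $W$ the form $\beta$ is a positive multiple of $g(K\cdot,\cdot)$, where $K$ is an orthogonal complex structure anticommuting with $J$. The components of $X_1,X_2$ in $W$ span a plane $\Pi$ on which $\omega\ne0$. The last four forms are independent on $W$ unless $J\Pi\cap K\Pi\ne0$. In that case $\Pi$ is spanned by $v$ and $JKv$ for some $v$, and then $\omega|_\Pi=0$. This proves the claim.

\emph{The sixth form.} Apply Lemma \ref{basic} to these five forms. Let $\theta$ be a $Z$-invariant $1$-form with $\theta(Z)=1$. Then $\dd\theta$ is basic, and after adding a basic form to $\theta$ we may assume that $\dd\theta$ has constant coefficients. The forms $\omega-\theta\wedge\eta^0$ and $\varphi-\theta\wedge\beta$ are basic. Differentiating them and taking mean values gives
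\[
\dd\theta\wedge\eta^0=0,\qquad\dd\theta\wedge\bar\beta=0,
\]
where $\bar\beta$ is the mean value of $\beta$. The basic $5$-form $\eta^0\wedge\beta^2$ vanishes nowhere, so its mean value $\eta^0\wedge\bar\beta^2$ is nonzero. Thus $\bar\beta$ is nondegenerate modulo $\eta^0$. The first equation gives $\dd\theta=\eta^0\wedge\lambda$ for a constant $1$-form $\lambda$. The second gives $\eta^0\wedge\lambda\wedge\bar\beta=0$, hence $\lambda\in\R\eta^0$. So $\dd\theta=0$, and $\theta$ completes the coframe.
\end{proof}

\subsection{Normal form}\label{sec-normal}

Let $X_1,X_2,X_3$ be a special Lagrangian triple. By Lemma \ref{free} it spans a Lagrangian subbundle $V\subset TM$. Define closed $1$-forms $\dd x^i=-\iota_{X_i}\omega$. From now on ``basic'' refers to these three forms. We regard basic functions as functions on the flat torus $\T=\R^3/\Gamma_0$ of Lemma \ref{basic}, and write $\p_i=\p/\p x^i$. Repeated indices are summed.

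Let $\theta_1,\theta_2,\theta_3$ be the $1$-forms which vanish on $JV$ and satisfy $\theta_i(X_j)=\delta_{ij}$. They are invariant under the $X_j$. Since $JV$ is Lagrangian,
\begin{equation}\label{omega}
\omega=\dd x^i\wedge\theta_i .
\end{equation}
We abbreviate
\[
\nu=\dd x^1\wedge\dd x^2\wedge\dd x^3,\quad
\nu_i=\tfrac12\epsilon_{ijk}\,\dd x^j\wedge\dd x^k,\quad
\Theta=\theta_1\wedge\theta_2\wedge\theta_3,\quad
\Theta^i=\tfrac12\epsilon^{ijk}\theta_j\wedge\theta_k .
\]

\begin{lemma}\label{normal}
After replacing every $X_i$ by $-X_i$ if necessary, there are a basic positive definite symmetric matrix $A=(A_{ij})$ and a basic function $\rho>0$ such that
\begin{equation}\label{phi}
\varphi=\rho\,\nu-A_{ij}\,\dd x^i\wedge\Theta^j .
\end{equation}
Write $\psi=\det A$, $(A^{ij})=A^{-1}$ and $U^{ij}=\psi A^{ij}$. Then
\begin{gather}
g=\sqrt{\rho/\psi}\;A_{ij}\,\dd x^i\dd x^j+\sqrt{\psi/\rho}\;A^{ij}\theta_i\theta_j,\qquad|\varphi|^2=4\sqrt{\rho\psi},\label{metric}\\
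\tfrac14|\varphi|^2*\varphi=\rho\,U^{ij}\,\theta_i\wedge\nu_j-\psi\,\Theta .\label{dual}
\end{gather}
Conversely, in any coframe satisfying \eqref{omega}, the form \eqref{phi} is primitive and positive whenever $A>0$ and $\rho>0$.
\end{lemma}

\begin{proof}
At a point choose a unitary coframe with $e^i|_V=0$ and $f^i|_{JV}=0$. In this coframe \eqref{model} holds up to a phase factor inside the real part. Since $\varphi|_V=0$, this factor is $\pm1$. Changing the signs of $e^1$ and $f^1$ if necessary, we may assume \eqref{model}. Now $e^i=L_{ij}\dd x^j$ and $f^i=(L^{-1})_{ji}\theta_j$ for an invertible matrix $L$. Expanding \eqref{model} gives \eqref{phi} with
\[
\rho=\kappa\det L,\qquad A=\frac{\kappa}{\det L}L^TL .
\]
Reversing all the $X_i$ changes the signs of $\rho$ and $A$. As $M$ is connected, we can therefore make both positive everywhere. They are invariant under the $X_i$, hence basic. It follows that $\kappa^4=\rho\psi$ and $L^TL=\sqrt{\rho/\psi}\,A$, which is \eqref{metric}. Expanding the imaginary part gives
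\[
*\varphi=\kappa^2A^{ij}\theta_i\wedge\nu_j-\frac{\kappa}{\det L}\Theta,
\]
and multiplication by $\kappa^2$ gives \eqref{dual}. For the converse take $\kappa=(\rho\psi)^{1/4}$ and $L=(\rho/\psi)^{1/4}A^{1/2}$.
\end{proof}

The forms $\dd\theta_i$ are basic. Define the curvature matrix $c$ by
\begin{equation}\label{structure}
\dd\theta_i=c_i^j\nu_j,\qquad\text{so that}\qquad
\dd\Theta=c_i^j\,\nu_j\wedge\Theta^i,\qquad
\dd\Theta^j=\epsilon^{jmk}c_m^n\,\nu_n\wedge\theta_k .
\end{equation}
The equations $\dd^2\theta_i=0$ and $\dd\omega=0$ say that
\begin{equation}\label{constraint1}
\p_jc_i^j=0,\qquad c_i^i=0 .
\end{equation}
From \eqref{phi} we find
\[
\dd\varphi=-\p_kA_{ij}\,\dd x^k\wedge\dd x^i\wedge\Theta^j+\epsilon^{jmk}c_m^iA_{ij}\,\nu\wedge\theta_k .
\]
So $\varphi$ is closed exactly when
\begin{equation}\label{constraint2}
\p_kA_{ij}=\p_iA_{kj},\qquad c_m^iA_{ij}=c_j^iA_{im}.
\end{equation}
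The first condition says that $A=\bar A+\p^2u$, where $\bar A$ is the mean value of $A$ and $u$ is a function on $\T$. In particular $\p_jU^{ij}=0$. The second says that $c$ is self-adjoint with respect to $A$, so
\begin{equation}\label{sign}
\tr c^2=c_i^jc_j^i\ge0,\quad\text{with equality only where }c=0 .
\end{equation}

\begin{remark}\label{examples}
The class is large. Start from a left-invariant structure of this type on a torus or nilmanifold, with constant data $\bar A,\bar c$. Choose any basic $u$ with $A=\bar A+\p^2u>0$ and any basic $\rho>0$. Replace $\theta_j$ by $\theta_j+b_{jl}\dd x^l$ with $b$ basic and symmetric. This preserves \eqref{omega}, and the second condition in \eqref{constraint2} becomes
\[
\p_nP^{kn}=\epsilon^{jmk}\bar c_m^iA_{ij},\qquad P^{kn}=\epsilon^{jmk}\epsilon^{iln}A_{ij}b_{ml}.
\]
The right side of the first equation has mean zero, and $b\mapsto P$ is an isomorphism of symmetric matrices (see \eqref{mixed} below). So solutions exist, and any divergence-free symmetric matrix may be added to $P$.
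\end{remark}

\subsection{Evolution equations}\label{sec-evolution}

Let $\varphi(t)$, $t\in[0,T)$, solve \eqref{flow}, and let $X_1,X_2,X_3$ be a special Lagrangian triple for $\varphi(0)$. By uniqueness the $X_i$ preserve $\varphi(t)$. The right side of \eqref{flow} is the differential of an invariant $2$-form, so by Cartan's formula it vanishes on $(X_1,X_2,X_3)$. Hence the triple remains special Lagrangian. The forms $\dd x^i$ and the torus $\T$ are independent of $t$, while $A$, $\rho$ and $\theta_i$ depend on $t$. We write
\[
\p_t\theta_j=b_{jl}\,\dd x^l .
\]
The matrix $b$ is basic, and it is symmetric because $\omega$ is fixed. Put $\psi_m=\p_m\psi$ and
\[
\cL=4U^{ij}\p_i\p_j=4\,\p_i\big(U^{ij}\p_j\,\cdot\,\big).
\]

\begin{proposition}[Triangular system]\label{system}
Along the flow,
\begin{align}
\p_tA_{ij}&=4\,\p_i\p_j\psi,\label{eqA}\\
\p_tc&=\cL c+\p_m(E^mc),\label{eqc}\\
\p_t\rho&=\cL\rho+4\psi\tr c^2,\label{eqrho}\\
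b_{jl}&=-4A_{jk}A_{ln}\Big(\epsilon^{min}\p_mc_i^k+\frac{\psi_m}{\psi}\big(\epsilon^{mik}c_i^n+\epsilon^{min}c_i^k\big)\Big).\label{eqb}
\end{align}
Here each $E^m$ is a linear endomorphism of the space of $3\times3$ matrices. It is linear in $\p A$, with coefficients that are universal smooth functions of the positive matrix $A$.
\end{proposition}

When $c=0$ and $\rho=\psi$, the structure is integrable and \eqref{eqA} is the equation of \cite[Theorem 2.1]{FP}. The point of the proposition is that neither $c$ nor $\rho$ enters \eqref{eqA} in general.

\begin{proof}
Let $\Psi$ be the right side of \eqref{dual}. By \eqref{structure},
\[
\dd\Psi=-\p_j(\rho U^{ij})\,\theta_i\wedge\nu-\psi_i\,\dd x^i\wedge\Theta-\psi\,c_i^j\,\nu_j\wedge\Theta^i .
\]
If $(Y_k,X_k)$ is the frame dual to $(\dd x^k,\theta_k)$, then $\Lambda=\sum_k\iota_{X_k}\iota_{Y_k}$. Hence
\[
\Lambda(\theta_i\wedge\nu)=-\nu_i,\qquad
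\Lambda(\dd x^i\wedge\Theta)=\Theta^i,\qquad
\Lambda(\nu_j\wedge\Theta^i)=\dd x^i\wedge\theta_j-\delta^i_j\,\omega .
\]
Since $c$ is trace-free,
\[
\Lambda\dd\Psi=\p_j(\rho U^{ij})\,\nu_i-\psi_i\,\Theta^i-\psi\,c_i^j\,\dd x^i\wedge\theta_j .
\]
Differentiating again gives
\begin{equation}\label{rhs}
\dd\Lambda\dd\Psi=\big(\p_i\p_j(\rho U^{ij})+\psi\tr c^2\big)\nu-\p_i\p_j\psi\,\dd x^i\wedge\Theta^j-B^{kn}\nu_n\wedge\theta_k,
\end{equation}
where
\[
B^{kn}=\psi\,\epsilon^{min}\p_mc_i^k+\psi_m\big(\epsilon^{mik}c_i^n+\epsilon^{min}c_i^k\big).
\]
On the other hand, differentiating \eqref{phi} in time gives
\[
\p_t\varphi=\p_t\rho\;\nu-\p_tA_{ij}\,\dd x^i\wedge\Theta^j-\epsilon^{jmk}\epsilon^{iln}A_{ij}b_{ml}\,\nu_n\wedge\theta_k .
\]
This equals $4\,\dd\Lambda\dd\Psi$. The coefficients of $\dd x^i\wedge\Theta^j$ give \eqref{eqA}. The coefficient of $\nu$ gives \eqref{eqrho}, because $\p_jU^{ij}=0$. The remaining coefficients give
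\begin{equation}\label{mixed}
4B^{kn}=\epsilon^{jmk}\epsilon^{iln}A_{ij}b_{ml}
=\psi\big((A^{ml}b_{ml})A^{kn}-A^{km}A^{nl}b_{ml}\big).
\end{equation}
The second equality is algebraic, and can be checked in a basis in which $A$ is the identity.

We claim that $A_{kn}B^{kn}=0$. The terms containing $\psi_m$ contribute nothing, since $c_i^kA_{kn}$ is symmetric in $i,n$. For the other term, \eqref{constraint2} gives
\[
\epsilon^{min}A_{kn}\p_mc_i^k=\epsilon^{min}\p_m(c_i^kA_{kn})-c_i^k\,\epsilon^{min}\p_mA_{kn}=0 .
\]
Contracting \eqref{mixed} with $A_{kn}$ now shows that $A^{ml}b_{ml}=0$, and \eqref{eqb} follows.

It remains to prove \eqref{eqc}. Write $\mathcal E$ for any expression linear in $\p A$ and linear in $c$, with coefficients smooth in $A$. By \eqref{constraint2}, $A_{jk}\p_qc_i^k=A_{ik}\p_qc_j^k+\mathcal E$. Also $\epsilon^{qin}A_{ik}A_{ln}=\epsilon_{rkl}U^{qr}$. So \eqref{eqb} takes the form
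\[
b_{jl}=-4\,\epsilon_{rkl}U^{qr}\p_qc_j^k+\mathcal E .
\]
From $\p_t\dd\theta_j=\dd(b_{jl}\dd x^l)$ we have $\p_tc_j^n=\epsilon^{mln}\p_mb_{jl}$. Using $\epsilon^{mln}\epsilon_{rkl}=\delta^n_r\delta^m_k-\delta^n_k\delta^m_r$, we obtain
\[
\p_tc_j^n=4\,\p_r\big(U^{qr}\p_qc_j^n\big)-4\,\p_k\big(U^{qn}\p_qc_j^k\big)+\p_m\mathcal E^m .
\]
Finally, $\p_kc_j^k=0$ and $\p_qU^{qn}=0$ imply
\[
\p_k\big(U^{qn}\p_qc_j^k\big)=\p_kU^{qn}\,\p_qc_j^k=\p_q\big(\p_kU^{qn}\,c_j^k\big),
\]
which is again the divergence of an expression of type $\mathcal E$.
\end{proof}

\section{Long time existence and convergence}

\subsection{A priori estimates}\label{sec-estimates}

Let $\varphi(t)$, $t\in[0,T)$, be as in Section \ref{sec-evolution}. Equations \eqref{eqA} and \eqref{eqc} are in divergence form, so the mean values $\bar A$ and $\bar c$ over $\T$ are constant in time. We may write $A=\bar A+\p^2u$ with
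\begin{equation}\label{MA}
\p_tu=4\det(\bar A+\p^2u).
\end{equation}
Global existence and convergence for this scalar equation are special cases of results of Phong--Picard--Zhang \cite{PPZ} and Picard--Zhang \cite{PZ}. On a flat torus the estimates have a short direct proof, which we include.

\subsubsection{Hessian metrics uniformly equivalent}

We bound $A$ from one side by the maximum principle and from the other by its determinant. The same device is used for the hypersymplectic flow in \cite[Section 3.1.1]{HWY}.

\begin{lemma}\label{C0}
There is a constant $C$, depending only on $A(0)$, such that $C^{-1}I\le A\le CI$ on $\T\times[0,T)$.
\end{lemma}

\begin{proof}
By \eqref{eqA},
\begin{equation}\label{eqpsi}
\p_t\psi=U^{ij}\p_tA_{ij}=\cL\psi .
\end{equation}
So $\psi$ stays between its initial minimum and maximum. Fix a nonzero constant vector $e$, and put
\[
f=\log\psi,\qquad h=\log A(e,e)-f .
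\]
Consider a point where $h(\cdot,t)$ has a maximum. Choose linear coordinates in which $A=I$ at that point and $e$ is a multiple of $\p_1$. The functions $f$ and $\log\det A$ then differ by a constant. The tensor $S_{ijk}=\p_kA_{ij}$ is totally symmetric, and at the point we have
\[
\p_tA_{11}=4\psi(f_{11}+f_1^2),\qquad f_{11}=\sum_i\p_i\p_iA_{11}-\sum_{i,j}S_{1ij}^2 .
\]
Consequently
\[
(\p_t-\cL)\log A_{11}=4\psi\Big(f_1^2-\sum_{i,j}S_{1ij}^2+\sum_kS_{11k}^2\Big),\qquad
(\p_t-\cL)f=4\psi\sum_kf_k^2 .
\]
Since $\dd h=0$ at the point, $S_{11k}=f_k$ there. Therefore
\[
(\p_t-\cL)h=4\psi\Big(S_{111}^2-\sum_{i,j}S_{1ij}^2\Big)\le0 .
\]
Thus $\max h$ is non-increasing, for every $e$. This bounds $A$ from above. The lower bound for $\det A$ then bounds $A$ from below.
\end{proof}

\subsubsection{Higher derivatives}

\begin{lemma}\label{Ck}
For every $m$, the norm $\|A(t)\|_{C^m(\T)}$ is bounded on $[0,T)$, also when $T=\infty$.
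\end{lemma}

\begin{proof}
The solution is smooth near $t=0$, so interior estimates suffice. By Lemma \ref{C0}, equation \eqref{eqpsi} is uniformly parabolic. The Krylov--Safonov estimate \cite[Chapter VII]{L} bounds $\psi$ in a parabolic H\"older norm. Apply Caffarelli's $C^{2,\alpha}$ estimate \cite{C} to the uniformly elliptic equation $\det(\bar A+\p^2u)=\psi$ at each time. It bounds $A(t)$ in $C^\alpha(\T)$ for some $\alpha>0$.

By \eqref{MA}, $\|u(t)-u(s)\|_{C^0}\le C|t-s|$. Interpolation with the $C^{2,\alpha}$ bound gives
\[
\|A(t)-A(s)\|_{C^0}\le C|t-s|^{\alpha/(2+\alpha)}\qquad\text{for }|t-s|\le1 .
\]
So the coefficients of $\cL$ are uniformly H\"older continuous in space and time. The functions $\p_ku$ are bounded, since $u$ is periodic with bounded Hessian, and they satisfy $\p_t\p_ku=\cL\,\p_ku$. Repeated use of the Schauder estimates \cite[Chapter IV]{L} proves the lemma.
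\end{proof}

\subsubsection{Positivity preserved}

\begin{lemma}\label{linear}
We have $\rho\ge\min\rho(0)>0$. If $T<\infty$, then $c$, $\rho$ and $b$ are bounded in every $C^m(\T)$ on $[0,T)$.
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{eqrho}, \eqref{sign} and the maximum principle. By Lemmas \ref{C0} and \ref{Ck}, equation \eqref{eqc} is a linear uniformly parabolic system with scalar principal part, and all derivatives of its coefficients are bounded. The usual energy estimates bound every Sobolev norm of $c$ on finite time intervals. The source in \eqref{eqrho} is then bounded with all its derivatives, and the same estimates apply to $\rho$. The bounds for $b$ follow from \eqref{eqb}.
\end{proof}

\subsection{Long time existence}\label{sec-existence}

\begin{theorem}[Long time existence]\label{existence}
Starting from any smooth Type IIA structure of special Lagrangian type, the Type IIA flow exists on $[0,\infty)$. In particular this holds if $\dim\fa\ge3$ and $M$ is not diffeomorphic to $\T^6$, and it holds on every $M$ if $\dim\fa\ge5$.
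\end{theorem}

\begin{proof}
Suppose that the maximal time $T$ is finite. By Lemmas \ref{Ck} and \ref{linear} and the evolution equations, $A$, $\rho$ and $\theta_i$ converge smoothly as $t\to T$. The limits satisfy $A>0$, $\rho>0$ and \eqref{omega}. Thus $\varphi(t)$ converges smoothly to a closed form, which is primitive and positive by the converse in Lemma \ref{normal}. Short time existence from this form continues the solution smoothly beyond $T$, a contradiction. The last sentence follows from Proposition \ref{alternative}.
\end{proof}

\subsection{Convergence}\label{sec-convergence}

Recall that $\bar A$ and $\bar c$ are the mean values of the initial data. Put
\[
k=4\det\bar A\;\tr\bar c^{\,2}.
\]
Below, $O(e^{-\delta t})$ denotes a bound $C_me^{-\delta t}$ in every $C^m$ norm, with respect to a fixed metric.

\begin{theorem}[Convergence]\label{convergence}
Let $\varphi(t)$ be the solution in Theorem \ref{existence}. There are constants $\delta>0$ and $\rho_*\in\R$, and a coframe $\dd x^i,\bar\theta_i$ with
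\[
\omega=\dd x^i\wedge\bar\theta_i,\qquad\dd\bar\theta_i=\bar c_i^{\,j}\nu_j,
\]
such that, with $\bar\Theta^j=\frac12\epsilon^{jmn}\bar\theta_m\wedge\bar\theta_n$,
\begin{equation}\label{asymptotics}
\varphi(t)=(\rho_*+kt)\,\nu-\bar A_{ij}\,\dd x^i\wedge\bar\Theta^j+O(e^{-\delta t}).
\end{equation}
Exactly one of the following holds.
\begin{enumerate}
\item $M$ is diffeomorphic to $\T^6$, $\bar c=0$, and $\varphi(t)$ converges exponentially to a flat Calabi--Yau structure.
\item $M$ is a $2$-step nilmanifold other than the torus, $k>0$, and the explicit terms in \eqref{asymptotics} form a left-invariant solution of the flow for $t>-\rho_*/k$.
\end{enumerate}
\end{theorem}

\begin{proof}
We allow $\delta>0$ to decrease finitely many times. Integrals are over $\T$.

\emph{The Hessian metric.} Equation \eqref{eqpsi} preserves the mean value $\bar\psi$, and
\[
\frac{\dd}{\dd t}\int(\psi-\bar\psi)^2=-8\int U^{ij}\psi_i\psi_j\le-2\delta\int(\psi-\bar\psi)^2
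\]
by Lemma \ref{C0} and the Poincar\'e inequality. Interpolation with Lemma \ref{Ck} gives $\psi-\bar\psi=O(e^{-\delta t})$. Integrating \eqref{eqA} in time, we find
\[
A=A_\infty+O(e^{-\delta t}),\qquad A_\infty=\bar A+\p^2u_\infty>0,\qquad\det A_\infty=\bar\psi .
\]
Evaluating at a maximum and at a minimum of $u_\infty$ shows that $\bar\psi=\det\bar A$. The equation $\det(\bar A+\p^2u_\infty)-\det\bar A=0$ can then be written as $a^{ij}\p_i\p_ju_\infty=0$ with $(a^{ij})$ positive definite. By the strong maximum principle $u_\infty$ is constant. So $A=\bar A+O(e^{-\delta t})$, and in particular $E^m=O(e^{-\delta t})$.

\emph{The connection.} The matrix $\hat c=c-\bar c$ has mean zero and satisfies
\[
\p_t\hat c=\cL\hat c+\p_m(E^m\hat c)+\p_m(E^m\bar c).
\]
Multiply by $\hat c$, integrate by parts and use Young's inequality. For some $\lambda>0$ this gives
\[
\frac{\dd}{\dd t}\int|\hat c|^2\le-\lambda\int|\p\hat c|^2+Ce^{-2\delta t}\Big(1+\int|\hat c|^2\Big).
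\]
By the Poincar\'e inequality, $\hat c$ decays exponentially in $L^2$. Interior parabolic estimates on time intervals of unit length give $\hat c=O(e^{-\delta t})$. Every term of \eqref{eqb} contains $\p c$ or $\p\psi$, so $b=O(e^{-\delta t})$. Therefore $\theta_i=\bar\theta_i+O(e^{-\delta t})$, where the limit forms $\bar\theta_i$ satisfy the stated equations. Passing to the limit in \eqref{constraint2} shows that $\bar c$ is self-adjoint with respect to $\bar A$. Hence $k\geq0$, with equality exactly when $\bar c=0$.

\emph{The function $\rho$.} Equation \eqref{eqrho} now reads
\[
\p_t(\rho-kt)=\cL(\rho-kt)+O(e^{-\delta t}).
\]
The mean value of $\rho-kt$ converges exponentially to a constant $\rho_*$. The energy argument just given shows that the part of mean zero is $O(e^{-\delta t})$. Substituting in \eqref{phi} proves \eqref{asymptotics}. The only growing coefficient multiplies $\nu$, which does not depend on $t$.

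If $\bar c=0$, the limiting coframe is closed and $M$ is a torus. Moreover $\rho_*\ge\min\rho(0)>0$ by Lemma \ref{linear}. The limit is then a Type IIA structure with constant coefficients, hence flat Calabi--Yau.

If $\bar c\ne0$, the limiting coframe satisfies the structure equations of a non-abelian $2$-step nilpotent Lie algebra. So $M$ is the quotient of the corresponding simply connected group by a lattice. Its fundamental group is not abelian. The explicit form in \eqref{asymptotics} is closed by \eqref{constraint2}, and it solves the flow by \eqref{rhs}.
\end{proof}

In the second case $\bar c$ is diagonalizable and trace-free, so it has rank two or three. These ranks give the two non-abelian nilpotent Lie algebras in the classification of Conti and Tomassini \cite{CT}. The next statement describes the geometry of the limit.

\begin{corollary}\label{geometry}
Suppose that $M$ is not diffeomorphic to $\T^6$ and that $\dim\fa\ge3$. Then the Nijenhuis tensor $N$ and the curvature of $g(t)$ satisfy
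\[
|N|_{g(t)}^2+|\Rm|_{g(t)}\le Ct^{-3/2}\qquad\text{for }t\ge1 .
\]
There is a fibration of $M$ over a $3$-torus whose fibres are special Lagrangian tori for all $t$. The forms $\varphi(t)/t$ converge smoothly to a decomposable $3$-form whose kernel is the tangent bundle of the fibres. The metrics $t^{-1/2}g(t)$ converge in the Gromov--Hausdorff sense to a flat metric on the base.
\end{corollary}

\begin{proof}
By Lemma \ref{abelian}, $\fa$ is the Lie algebra of a torus. Choose $X_1,X_2,X_3$ generating a three-dimensional subtorus. They form a special Lagrangian triple by Proposition \ref{alternative}. Their orbits are closed, so the countable group $\Gamma$ is closed in $\R^3$, and hence is a lattice. The map $x:M\to\R^3/\Gamma$ is the required fibration, and $\varphi(t)/t\to k\nu$ by \eqref{asymptotics}.

By \eqref{metric}, $x$ is a Riemannian submersion onto the metric $\sqrt{\rho/\psi}\,A$, and its fibres have diameter $O(t^{-1/4})$. Since
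\[
t^{-1/2}\sqrt{\rho/\psi}\,A\longrightarrow\sqrt{k/\det\bar A}\;\bar A,
\]
the Gromov--Hausdorff convergence follows.

Finally use the unitary coframe $e^i,f^i$ from Lemma \ref{normal} with $L=(\rho/\psi)^{1/4}A^{1/2}$. The eigenvalues of $L$ are comparable to $t^{1/4}$, and its spatial derivatives decay exponentially. By \eqref{structure}, the structure functions of this coframe are $O(t^{-3/4})$, and their derivatives along the dual frame decay exponentially. As $J$ has constant coefficients in this coframe, the bounds for $N$ and $\Rm$ follow.
\end{proof}

\begin{remark}\label{open}
On $\T^6$, Proposition \ref{alternative} leaves two kinds of structures with $\dim\fa\ge3$ outside these theorems. They are those with $\dim\fa=3$ whose orbits are not special Lagrangian in the sense above, and those with $\dim\fa=4$ on which $\omega$ is nondegenerate. Our argument does not apply to them, and we do not know whether their flows exist for all time.
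\end{remark}

\end{document}
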